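\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Simulation theorems and the number of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group simulates a quotient if every computable action of the quotient, seen as an action of the group, is a factor of a subshift of finite type. Hochman proved that $\Z^d \times \Z^2$ simulates $\Z^d$. We show that what matters about $\Z^2$ is that it has one end. Let $\Delta$ and $\Lambda$ be infinite finitely generated groups with decidable word problem, with $\Lambda$ of finite Assouad--Nagata dimension. Then $\Delta \times \Lambda$ simulates $\Delta$ if and only if $\Delta$ is non-amenable or $\Lambda$ is one-ended. More precisely, we determine all $\Delta$-systems that have a cover of finite type over $\Delta \times \Lambda$. The main step is a packing theorem: a one-ended group of this kind contains infinitely many connected subgraphs with bounded overlap, each quasi-isometric to the whole group.
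\end{abstract}

\section{Introduction}

A finitely generated group $\Gamma$ acts on $A^\Gamma$, for $A$ a finite alphabet, by $(g \cdot x)(h) = x(g^{-1}h)$. Closed invariant subsets are called \emph{subshifts}, and those defined by finitely many forbidden patterns are \emph{subshifts of finite type}, or \emph{SFTs}. A \emph{$\Gamma$-system} is a continuous action of $\Gamma$ on a compact metrizable space. It is \emph{SFT covered} if it is a factor of an SFT, and a subshift with this property is \emph{sofic}.

A system is \emph{effective} if it is conjugate to an action by computable maps on an effectively closed subset of Cantor space. Simulation theorems assert that effective systems become SFT covered once the acting group is enlarged. The first one appeared in \cite{Ho09}, and has the following form.

\begin{theorem*}[Hochman]
Every effective $\Z^d$-system is SFT covered when regarded as a $(\Z^d \times \Z^2)$-system on which $\Z^2$ acts trivially.
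\end{theorem*}

We use the terminology of Blot and Salo \cite{BlSa26}.

\begin{definition}
Given an epimorphism $\phi : \Gamma \to \Delta$, the \emph{pullback} of a $\Delta$-system is the same space with $\Gamma$ acting through $\phi$. The group $\Gamma$ \emph{simulates} $\Delta$ if the pullback of each effective $\Delta$-system is SFT covered.
\end{definition}

For infinite finitely generated groups with decidable word problem, simulation is known for the following projections:
\begin{itemize}
\item $\Delta \times \Lambda_1 \times \Lambda_2 \to \Delta$, by Barbieri \cite{Ba19};
\item $\Delta \times \Lambda \to \Delta$ with $\Delta$ non-amenable, by Barbieri, Sablik and Salo \cite{BaSaSa25};
\item $\Z^d \rtimes \Delta \to \Delta$ with $d \geq 2$, by Barbieri and Sablik \cite{BaSa19};
\item $(\Z/2\Z) \wr \Z \to \Z$, by Bartholdi and Salo \cite{BaSa24}.
\end{itemize}
In the other direction, Jeandel observed that $\Z^d \times \Z$ does not simulate $\Z^d$ (see \cite{BaSaSa26}).

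For $\phi$ the identity, simulation is called \emph{self-simulability} \cite{BaSaSa26}, and geometric criteria have begun to appear. A thin separating set is an obstruction \cite{BaBlSaSa25}. Blot and Salo \cite{BlSa26} proved that for graph products of infinite groups, apart from one exceptional family, a cut along an amenable clique is the only obstruction.

We are not aware of a criterion of this kind for proper quotients, even in Hochman's original setting of a projection $\Delta \times \Lambda \to \Delta$. When $\Delta$ is amenable, the theorems above need $\Lambda$ to be a product of two infinite groups, which supplies a grid. We show that no grid in $\Lambda$ is needed. For a large class of groups, the only obstruction is a finite cut in $\Lambda$.

\subsection{New results on simulation by direct products}

The \emph{$t$-components} of a subset of a metric space are the classes of the equivalence relation generated by being at distance at most $t$. A finitely generated group is \emph{computably finite-dimensional} if there are an integer $n$ and a computable function $f$ such that, for every $t$, the group is a union of $n+1$ sets whose $t$-components have diameter at most $f(t)$. This is finite asymptotic dimension with a computable control function. The case of linear $f$ is finite Assouad--Nagata dimension. It includes hyperbolic groups, polycyclic groups, and groups that embed quasi-isometrically in finite products of trees and hyperbolic planes \cite{Ro05,LaSc05,HiPe13}.

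Let us call a finitely generated group \emph{tame} if it is computably finite-dimensional, or if it has an infinite finitely generated normal subgroup of infinite index.

\begin{theorem}
\label{th:Main}
Let $\Delta$ and $\Lambda$ be infinite finitely generated groups with decidable word problem, and let $\Lambda$ be tame. The following are equivalent.
\begin{enumerate}
\item $\Delta$ is non-amenable or $\Lambda$ is one-ended.
\item $\Delta \times \Lambda$ simulates $\Delta$.
\end{enumerate}
\end{theorem}

For groups with decidable word problem, this contains Hochman's theorem, Barbieri's theorem and Jeandel's observation. It is deduced from a description of all SFT covered pullbacks.

\begin{theorem}
\label{th:Systems}
Let $\Delta$ and $\Lambda$ be infinite finitely generated groups with decidable word problem, and let $X$ be a $\Delta$-system.
\begin{enumerate}
\item If $\Lambda$ is one-ended and tame, then the pullback of $X$ to $\Delta \times \Lambda$ is SFT covered if and only if $X$ is a factor of an effective system.
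\item If $\Lambda$ has more than one end, then the pullback of $X$ to $\Delta \times \Lambda$ is SFT covered if and only if $X$ is a factor of an effective subshift.
\end{enumerate}
\end{theorem}

The substance is in the first item. Its proof also answers the question of where the information should be kept: an effective system may have infinite entropy, so infinitely many bits per element of $\Delta$ have to be kept consistent throughout $\Lambda$, using a finite alphabet.

\begin{example}
In Hochman's theorem, $\Z^2$ may be replaced by any one-ended hyperbolic group, for instance a closed surface group. It may also be replaced by $\mathrm{BS}(1,2)$ or by the lamplighter group. None of these contains a product of two infinite finitely generated groups. On the other hand, $\Z \times (\Z^2 * \Z)$ does not simulate its first factor, although it contains $\Z^3$.
\end{example}

We do not know whether tameness can be dropped. It is used only in Theorem~\ref{th:Cabling} below. Our results do not cover the semidirect and wreath products in the list above.

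\subsection{Geometric consequences}

Fix a Cayley graph of $\Lambda$, with metric $d$.

\begin{definition}
A subgraph $W$ is an \emph{$L$-network} if every element of $\Lambda$ is within distance $L$ of $W$, and any two vertices $x,y$ of $W$ are joined in $W$ by a path of length at most $L\,d(x,y)$. A \emph{cabling} is a sequence of $L_k$-networks $W_k$, $k \geq 1$, such that $k \mapsto L_k$ is computable and the number of networks through a vertex is uniformly bounded.
\end{definition}

\begin{theorem}
\label{th:Cabling}
Every one-ended tame group with decidable word problem has a Cayley graph that admits a cabling.
\end{theorem}

A finite set separating two ends meets every network, so a group with a cabling is one-ended. Together with Theorem~\ref{th:Main} and Stallings' theorem \cite{St71}, this gives a dynamical test for splittings over finite subgroups.

\begin{corollary}
Let $\Lambda$ be an infinite tame group with decidable word problem. The following are equivalent.
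\begin{enumerate}
\item $\Lambda$ does not split over a finite subgroup.
\item Some Cayley graph of $\Lambda$ admits a cabling.
\item $\Z \times \Lambda$ simulates $\Z$.
\item $\Delta \times \Lambda$ simulates $\Delta$ for every infinite finitely generated group $\Delta$ with decidable word problem.
\end{enumerate}
\end{corollary}

\section{Definitions and convention}

From now on $\Delta$ and $\Lambda$ are infinite finitely generated groups with decidable word problem. On such groups, a subshift is effective if and only if it is defined by a computably enumerable set of forbidden patterns. We often use that the image of an effectively closed subset of Cantor space under a computable map is effectively closed.

\subsection{Effective systems and circuits}

A \emph{gate type} is one of the following conditions on a triple $y,y',y'' \in \{0,1\}^\Delta$, where $s$ ranges over a finite symmetric generating set of $\Delta$:
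\[
\begin{array}{ll}
\op{free}: \text{ no condition}, & \op{nand}: \ y(\delta) = 1 - y'(\delta)y''(\delta) \text{ for all } \delta,\\
\op{zero}: \ y = y' = 0, & \op{shift}_s: \ y(\delta) = y'(\delta s) \text{ for all } \delta.
\end{array}
\]
A \emph{circuit} is a computable sequence $(\gamma_k, i_k, j_k)_{k \geq 1}$, where $\gamma_k$ is a gate type and $1 \leq i_k, j_k \leq k$. A \emph{solution} is a sequence $(y_k)_{k \geq 1}$ in $\{0,1\}^\Delta$ such that $(y_k, y_{i_k}, y_{j_k})$ satisfies $\gamma_k$ for all $k$. The solutions form a $\Delta$-system under the coordinatewise shift.

\begin{lemma}
\label{lem:Circuit}
Every effective $\Delta$-system is conjugate to the system of solutions of a circuit.
\end{lemma}

\begin{proof}
Let $\Delta$ act computably on an effectively closed set $X \subset \{0,1\}^\omega$. Send $\xi \in X$ to the sequence $x = (x_l)_l$ with $x_l(\delta) = (\delta^{-1}\xi)_l$. This map is computable, equivariant and injective. Hence its image is invariant, and is the complement of a computably enumerable union of cylinders.

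Build the circuit in stages. At stage $l$, add a $\op{free}$ gate for $x_l$ and run the enumeration for $l$ steps. Suppose a new cylinder $C$ has appeared and involves only coordinates already introduced. The configuration whose value at $\delta$ records whether $\delta^{-1}x \in C$ is obtained from the $x_l$ by finitely many $\op{shift}$ and $\op{nand}$ gates. Add these gates, and apply a $\op{zero}$ gate to the result. In a solution, the free coordinates determine all others, and they range exactly over the image of $X$.
\end{proof}

\subsection{Pullbacks of subshifts and the obstruction}

Aubrun and Sablik \cite{AuSa13} and Durand, Romashchenko and Shen \cite{DuRoSh12} proved that the pullback of an effective $\Z$-subshift to $\Z^2$ is sofic. We need the following form of their theorem as a tool, and derive it from theirs in Section~\ref{sec:Pullback}.

\begin{proposition}
\label{prop:Pullback}
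Let $\Gamma_1, \Gamma_2$ be infinite finitely generated groups, $\Gamma_1$ with decidable word problem. The pullback to $\Gamma_1 \times \Gamma_2$ of an effective $\Gamma_1$-subshift is sofic.
\end{proposition}

The obstruction is a gluing argument of the kind used for mirror shifts in \cite{AuBaSa17,BaSaSa26}.

\begin{lemma}
\label{lem:Cut}
Suppose that $\Lambda$ has more than one end and that the pullback of a $\Delta$-system $X$ to $\Delta \times \Lambda$ is SFT covered. Then $X$ is a factor of an effective $\Delta$-subshift.
\end{lemma}

\begin{proof}
Let $\pi : Z \to X$ be the cover. After recoding, $Z$ is a nearest neighbor SFT for the union of generating sets of $\Delta$ and $\Lambda$. Let $F \subset \Lambda$ be a finite set whose complement has two distinct infinite components $C$ and $C'$.

Suppose that $z, z' \in Z$ agree on $\Delta \times F$. The configuration $z''$ equal to $z$ on $\Delta \times C$ and to $z'$ elsewhere lies in $Z$. As $g$ tends to infinity in $C$, the distance between $g^{-1}z''$ and $g^{-1}z$ tends to zero. Since $\pi$ is $\Lambda$-invariant and uniformly continuous, $\pi(z'') = \pi(z)$. Using $C'$ we get $\pi(z'') = \pi(z')$.

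Thus $\pi$ factors through restriction to $\Delta \times F$, and the induced map is continuous by compactness. The restrictions form a $\Delta$-subshift. It is effective because it is a computable image of $Z$.
\end{proof}

\subsection{Convention}

We write $G$ for the right Cayley graph of $\Lambda$ with respect to a finite symmetric generating set $S$. The closed ball of radius $r$ about $p$ is $B(p,r)$, and $B(r) = B(1,r)$. A set is \emph{$r$-dense} if it meets every ball of radius $r$, and \emph{$\rho$-separated} if its distinct points are at distance more than $\rho$. Sets of vertices are identified with the subgraphs they induce.

The multigraph $mG$ has $m$ copies of each edge of $G$, and networks in $mG$ are defined as in $G$. Distances and diameters always refer to $d$.

The constants produced in Section~\ref{sec:Cabling} are computed from the given constants by algorithms that depend only on $\Lambda$. The sets and subgraphs are only shown to exist.

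\section{Cablings of one-ended groups}
\label{sec:Cabling}

In this section $\Lambda$ is one-ended, and we prove Theorem~\ref{th:Cabling}. Networks will be recognized by the following criterion.

\begin{lemma}
\label{lem:Criterion}
Let $P$ be an $R$-dense set of vertices of a subgraph $W$. Suppose that paths in $W$ of length at most $M$ join every vertex of $W$ to $P$, and join any two points of $P$ at distance at most $2R+1$. Then $W$ is an $L$-network for $L = \max(R, 2M^2+3M)$.
\end{lemma}

\begin{proof}
Join distinct vertices $x,y$ to points $p,q \in P$, so that $d(p,q) \leq d(x,y) + 2M$. Replace each inner vertex of a geodesic from $p$ to $q$ by a point of $P$ within distance $R$, and join consecutive points in $W$. The total length is at most $2M + M(d(x,y)+2M)$.
\end{proof}

\subsection{Warmup}

In $\Z^2$, a cabling is obtained by letting $W_k$ be the union of the horizontal and vertical lines whose coordinate is $2^{k-1}$ modulo $2^k$. In general we cannot write the networks down. Choosing each of them sparse is not enough either, since unboundedly many could still pass through one vertex. For a group of dimension $n$ we proceed as follows.

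\begin{enumerate}
\item We keep a stock of $n+1$ edge-disjoint networks in a fixed multigraph $mG$, and show how to trade it for $n+2$ edge-disjoint networks with worse constants. One of these is set aside as $W_k$. The others form the next stock.
\item The new networks must be able to cross one another. They do so in \emph{stations}, which are bounded, widely separated sets where extra edges are available. Stations of different stages are disjoint, so these extra edges do not accumulate.
\item Since $\Lambda$ is one-ended, nearby stations are highly connected through each network of the stock. A packing lemma for finite graphs turns high connectivity into many edge-disjoint connections.
\item The connections must have bounded length. So we apply the packing lemma separately in the bounded pieces of a cover with $n+1$ colors, spending one network of the stock on each color.
\end{enumerate}

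\subsection{Detours}

\begin{lemma}
\label{lem:Detour}
Given $L, r \geq 1$, one can compute $r' \geq r$, $\rho$ and $c$ with the following property. Let $W$ be an $L$-network and let $P \subset \Lambda$ be $\rho$-separated. Then any two vertices $x,y$ of $W$ at distance more than $r'$ from $P$ are joined in $W$ by a path of length at most $c\,d(x,y)$ that stays at distance more than $r$ from $P$.
\end{lemma}

\begin{proof}
Put $a = L(2L+1)$, $r_1 = r + L + a$ and $r' = 2r_1$. Every vertex $v$ outside $B(r')$ lies on a bi-infinite geodesic. If both halves of it met $B(r_1)$, this ball would contain two points at distance more than $2r_1$. So one half avoids $B(r_1)$, and $v$ lies in the unique infinite component of the complement of $B(r_1)$. By exhaustive search we can therefore find $\ell \geq 1$ such that any two points of the sphere of radius $r'+1$ are joined outside $B(r_1)$ by a path of length at most $\ell$.

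Suppose two vertices of $W$ are at distance $r'+1$ from a point $p$. Join them by a translate of such a path. Replace its inner vertices by vertices of $W$ within distance $L$, and join consecutive ones in $W$ by paths of length at most $a$. This gives a \emph{detour}: a path in $W$ of length at most $\ell a$ that avoids $B(p,r)$.

Let $\rho = 2r' + 2 + \ell a$. Take a path in $W$ from $x$ to $y$ of length at most $L\,d(x,y)$. Replace each maximal stretch inside a ball $B(p,r')$, $p \in P$, by a detour between the vertices just before and after it. The detour lies in $B(p,r'+1+\ell a)$, so it is also at distance more than $r$ from the other points of $P$. We may take $c = L \ell a$.
\end{proof}

\begin{lemma}
\label{lem:FewVertices}
Given $L, Q \geq 1$, one can compute $\lambda$ and $c$ with the following property. Let $W$ be an $L$-network and let $F \subset \Lambda$ have fewer than $Q$ elements. Then any two vertices $x,y$ of $W$ at distance more than $\lambda$ from $F$ are joined in $W$ by a path of length at most $c\,d(x,y)$ that avoids $F$.
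\end{lemma}

\begin{proof}
Write $\rho(r)$ for the separation constant in Lemma~\ref{lem:Detour}. Start with $P = F$ and $r = 1$. As long as two points of $P$ are within distance $\rho(r)$, delete one of them and replace $r$ by $r + \rho(r)$. Every point of $F$ stays within distance $r$ of $P$, and the process stops after fewer than $Q$ steps. Now apply Lemma~\ref{lem:Detour}. For $\lambda$ and $c$, take the maxima of $r'$ and $c$ over the at most $Q$ possible values of $r$.
\end{proof}

\subsection{Stations}

The next definition describes the space that is still available for stations.

\begin{definition}
A set $H \subset \Lambda$ is an \emph{$L$-reserve} if it is an $L$-network and every connected component of $\Lambda \setminus H$ has diameter at most $L$.
\end{definition}

The whole group is a $1$-reserve. If $H$ is an $L$-reserve and $W$ is an $L$-network, then
\begin{equation}
\label{eq:Meet}
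\text{the vertices of $W$ that lie in $H$ form a $(2L+1)$-dense set.}
\end{equation}
Indeed, from any vertex $w$ of $W$ we can follow a path in $W$ until it first reaches distance $L+1$ from $w$, and this path cannot avoid $H$.

\begin{lemma}
\label{lem:Stations}
Given $L, r \geq 1$, one can compute $\rho$ and $L'$ with the following property. Let $H$ be an $L$-reserve and let $P \subset H$ be $\rho$-separated. Then there are pairwise disjoint connected sets $T_p$, $p \in P$, with
\[ H \cap B(p,r) \subset T_p \subset H \cap B(p,Lr), \]
and an $L'$-reserve $H' \subset H$ that is disjoint from all of them.
\end{lemma}

We call the sets $T_p$ \emph{stations}.

\begin{proof}
Let $T_p$ be the union of the paths in $H$ that start at $p$ and have length at most $Lr$. Apply Lemma~\ref{lem:Detour} with radius $Lr$, and increase $\rho$ so that $\rho \geq 4(r'+L+1)$. Then the $T_p$ are pairwise disjoint.

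Let $H_0$ consist of the points of $H$ at distance more than $r'$ from $P$. If a vertex is within distance $r'+L$ of some $p \in P$, we can move it to the sphere of radius $r'+L+1$ about $p$, and from there to a point of $H_0$ within distance $L$. Hence $H_0$ is $(2r'+3L+1)$-dense.

By Lemma~\ref{lem:Detour}, $H_0$ lies in a single component $H'$ of $H \setminus \bigcup_{p \in P} B(p,Lr)$, and any $x,y \in H_0$ are joined in $H'$ by a path of length at most $c\,d(x,y)$. Any other vertex of $H'$ lies in some $B(p,r')$. A simple path in $H'$ from it toward $H_0$ leaves this ball within $|B(r')|$ steps, and is then in $H_0$. By Lemma~\ref{lem:Criterion}, $H'$ is a network with a computable constant.

The complement of $H'$ is contained in the union of $\Lambda \setminus H$ and the balls $B(p,r')$. A component of it that meets none of these balls has diameter at most $L$. A component that meets $B(p,r')$ lies in $B(p,r'+L+1)$, because a path that leaves $B(p,r')$ must stay in one component of $\Lambda \setminus H$ until it reaches another ball.
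\end{proof}

\subsection{Packing even subgraphs}

A finite multigraph is \emph{even} if all its degrees are even. We use two classical theorems.
\begin{itemize}
\item (Lov\'asz \cite{Lo76}) Let $v$ be a vertex of an even multigraph. The edges at $v$ can be paired so that replacing each pair $xv, vy$ by an edge $xy$ preserves the edge-connectivity between any two vertices other than $v$.
\item (Nash-Williams \cite{NW64}) If every non-empty set $U$ of vertices of a multigraph spans at most $k(|U|-1)$ edges, then the edges can be partitioned into $k$ forests.
\end{itemize}

The next lemma is a variant of the packing theorems for Steiner trees and forests in Eulerian graphs of Kriesell \cite{Kr03} and Chekuri and Shepherd \cite{ChSh09}. We need the packed subgraphs to be even again, and arrange this by Jaeger's device of correcting parities with a second tree \cite{Ja79}.

\begin{lemma}
\label{lem:Packing}
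Let $X$ be a finite even multigraph. Let some pairs of distinct vertices be called \emph{demands}, and suppose that each demand is $4K$-edge-connected. Then $X$ has $K$ edge-disjoint even subgraphs, each of which joins the two vertices of every demand.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, and delete loops whenever they arise. There is nothing to prove if there are no demands.

If some vertex belongs to no demand, remove it by Lov\'asz's theorem and apply induction. Replacing each new edge by its path of length two gives the required subgraphs of $X$.

Otherwise all degrees are at least $4K$, so there are at least $2K$ times as many edges as vertices. Let $U$ be a minimal set of at least two vertices spanning at least $2K(|U|-1)$ edges, and select exactly that many of its edges. By minimality and the theorem of Nash-Williams, the selected edges form $2K$ forests. By counting, these are spanning trees $T_1, T_1', \dots, T_K, T_K'$ of $U$.

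Contract $U$ to a vertex, and drop the demands that lie inside $U$. The new multigraph is even, and the remaining demands are still $4K$-edge-connected. Let $E_1, \dots, E_K$ be given by induction, viewed as sets of edges of $X$. Then $E_j \cup T_j$ joins every demand. Its vertices of odd degree lie in $U$, and there is an even number of them. The tree $T_j'$ has a set of edges with exactly these vertices of odd degree. Adding that set to $E_j \cup T_j$ makes it even.
\end{proof}

\subsection{Finite-dimensional groups}

Let $\Lambda$ be computably finite-dimensional, with data $n$ and $f$. Put $Q = 4(n+2)$ and $m = (n+1)(Q+2)$. For each $i \in \{0, \dots, n\}$, designate $Q$ of the $m$ copies of every edge as \emph{spare edges of color $i$}. The remaining edges of $mG$ form $n+1$ copies of $2G$.

An $L$-network in $mG$ is \emph{Eulerian} if its edges can be partitioned into cycles of diameter at most $L$. Cycles of length two are allowed, so each copy of $2G$ is an Eulerian $1$-network.

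\begin{lemma}
\label{lem:Trade}
Let $V_0, \dots, V_n$ be edge-disjoint Eulerian $L$-networks. Let $H$ be an $L$-reserve such that no $V_i$ uses a spare edge with both ends in $H$. Then there are an $L'$-reserve $H' \subset H$ and $n+2$ edge-disjoint Eulerian $L'$-networks, each edge of which belongs to some $V_i$ or is a spare edge with both ends in $H \setminus H'$. The constant $L'$ is computable from $L$.
\end{lemma}

\begin{proof}
\emph{Stations.} Let $\lambda$ and $c$ be given by Lemma~\ref{lem:FewVertices}, and put $r = Q(2\lambda + 4L + 3)$. Apply \eqref{eq:Meet} at points spaced $2\lambda+4L+3$ apart along a geodesic ray. This shows that for every $i$, every ball of radius $r$ contains $Q$ vertices of $V_i$ that lie in $H$ and are pairwise at distance more than $2\lambda$.

Take $\rho$ from Lemma~\ref{lem:Stations}, and let $P$ be a maximal $\rho$-separated subset of $H$. The lemma provides stations $T_p$ and the reserve $H'$. The set $P$ is $R$-dense for $R = \rho + L$. Put $D = 2R+1$, and call distinct points of $P$ \emph{neighbors} if they are within distance $D$. Every point of $P$ has a neighbor.

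\emph{Local connectivity.} Fix for each $V_i$ a partition into cycles of diameter at most $L$, and put $\sigma = r + c(D+2r)$. For $p \in P$, let $X_i(p)$ consist of
\begin{itemize}
\item the cycles of $V_i$ that meet $B(p,\sigma)$, and
\item the spare edges of color $i$ inside $T_q$, for $q = p$ and for each neighbor $q$ of $p$.
\end{itemize}
This graph lies in $B(p,\tau)$, where $\tau = \max(\sigma + L, D + Lr)$.

We claim that $p$ and each neighbor $q$ are $Q$-edge-connected in $X_i(p)$. Delete fewer than $Q$ edges, and let $F$ consist of one end of each. The stations $T_p$ and $T_q$ remain connected, since each of their edges has $Q$ spare copies. Each point of $F$ is within distance $\lambda$ of at most one of the $Q$ vertices found above in $B(p,r)$. So one of these vertices, say $x$, is at distance more than $\lambda$ from $F$, and $x \in T_p$. Choose $y \in T_q \cap B(q,r)$ in the same way. By Lemma~\ref{lem:FewVertices}, a path in $V_i$ of length at most $c(D+2r)$ joins $x$ to $y$ and avoids $F$. It lies in $B(p,\sigma)$, hence in $X_i(p)$. This proves the claim.

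\emph{Packing.} Write $\Lambda = U_0 \cup \dots \cup U_n$, where the $2\tau$-components of each $U_i$ have diameter at most $f(2\tau)$. For each $i$ and each $2\tau$-component $U$ of $U_i$, put
\[ X_{i,U} = \bigcup_{p \in P \cap U} X_i(p). \]
This is a finite graph. It is even, because it consists of edge-disjoint cycles and of edges of multiplicity $Q$. The graphs $X_{i,U}$ are pairwise edge-disjoint: those with the same $i$ have no vertex in common, and those with different $i$ use different networks and different spare edges.

Apply Lemma~\ref{lem:Packing} to $X_{i,U}$ with $K = n+2$. The demands are the pairs consisting of a point of $P \cap U$ and one of its neighbors. In each of the resulting subgraphs, discard the components that do not meet $P$. For $1 \leq j \leq n+2$, let $V_j'$ be the union of the $j$-th subgraphs over all $i$ and $U$.

The graphs $V_j'$ are edge-disjoint, contain $P$, and use only permitted edges. Each $X_{i,U}$ lies in a ball of radius $f(2\tau)+\tau$. Hence $V_j'$ is an edge-disjoint union of cycles of diameter at most $2(f(2\tau)+\tau)$. Moreover, paths in $V_j'$ of length at most $|B(f(2\tau)+\tau)|$ join each of its vertices to $P$, and join any two neighbors. We conclude by Lemma~\ref{lem:Criterion}.
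\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Cabling} in the finite-dimensional case]
Start with the $n+1$ copies of $2G$ and with $H = \Lambda$. At stage $k$, apply Lemma~\ref{lem:Trade}, call one of the new networks $W_k$, and continue with the other $n+1$ and with $H'$.

None of the new networks uses a spare edge with both ends in $H'$. So the hypothesis of the lemma persists, and $W_k$ is edge-disjoint from all later networks. Each vertex has degree at most $m|S|$ in $mG$, so it lies in at most $m|S|$ of the $W_k$. Their images in $G$ form a cabling.
\end{proof}

\subsection{Groups with a finitely generated normal subgroup}

Here the cosets of the subgroup do most of the work, and stations only have to link them.

\begin{proof}[Proof of Theorem~\ref{th:Cabling} in the remaining case]
Let $N$ be an infinite finitely generated normal subgroup of infinite index. Choose $S$ to contain a generating set of $N$, and let $d_N$ be the corresponding word metric on each coset of $N$. By normality, there is an integer $c \geq 1$ with $d_N(xw,yw) \leq c^{|w|} d_N(x,y)$ whenever $x,y$ lie in one coset and $w \in \Lambda$.

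By Seward's theorem \cite{Se14}, every infinite finitely generated group has a permutation with no finite orbits that moves points a bounded distance. Take such a permutation of $\Lambda/N$, with bound $h$, and number each orbit consecutively by $\Z$. Let $U_k$ be the union of the cosets whose number is $2^{k-1}$ modulo $2^k$. The sets $U_k$ are pairwise disjoint, and $U_k$ is $R$-dense for $R = 2^k h$.

At stage $k$ we are given an $L$-reserve $H$, initially $\Lambda$. Put $b = |B(L)|$, so that every simple path with $b+1$ vertices meets $H$. Let $r = 2R+1+b$ and take $\rho$ from Lemma~\ref{lem:Stations}. Put
\[ \ell = (b+1)(|B(\rho)|^2+1), \qquad \ell' = 2c^\rho \ell. \]
Let $P \subset H$ be maximal subject to two conditions: it is $\rho$-separated, and its distinct points in a common coset are at $d_N$-distance more than $\ell'$.

We claim that every $x \in \Lambda$ is within $d_N$-distance $\ell + \ell'$ of $P$. The $d_N$-ball $E$ of radius $\ell$ about $x$ contains a simple path of length $\ell$, hence more than $|B(\rho)|^2$ points of $H$. For $w \in B(\rho)$, the set $Ew$ has $d_N$-diameter at most $\ell'$, so it contains at most one point of $P$. Thus at most $|B(\rho)|^2$ points of $E$ are within distance $\rho$ of $P$. If the claim failed at $x$, any other point of $E \cap H$ could be added to $P$, contrary to maximality.

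Take the stations $T_p$ and the next reserve from Lemma~\ref{lem:Stations}. Let $W_k$ be the union of $U_k$ and the stations $T_p$ with $p \in P \cap U_k$.

Suppose $x$ and $y = xw$ lie in $U_k$, with $|w| \leq 2R+1$. Choose $p \in P$ with $d_N(x,p) \leq \ell+\ell'$. Then $pw$ lies in the coset of $y$, and $d_N(y,pw) \leq c^{2R+1}(\ell+\ell')$. At most $b$ further steps in this coset lead from $pw$ to a point of $H \cap B(p,r) \subset T_p$. So $x$ and $y$ are joined in $W_k$ by a path of computably bounded length, and $W_k$ is a network by Lemma~\ref{lem:Criterion}. Stations of different stages are disjoint, so each vertex lies in at most two of the $W_k$.
\end{proof}

\section{Simulation from a cabling}

Let $\Lambda$ be one-ended, with a cabling $(W_k)$ in which each vertex lies in at most $C_0$ networks. Fix a circuit $(\gamma_k,i_k,j_k)_{k \geq 1}$ over $\Delta$. We will store the $k$-th coordinate of a solution on $\Delta \times W_k$, and test the gates in stations.

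\subsection{The wiring subshift}

Put $C = C_0 + 3$. A \emph{slot} is a pair $(v,a) \in \Lambda \times \{1,\dots,C\}$. A \emph{diagram} consists of
\begin{itemize}
\item a set of \emph{links}, each joining two slots at adjacent vertices;
\item a set of \emph{flagged} edges of $G$;
\item a set of \emph{terminals}, which are vertices, each carrying a gate type and three of its own slots. These slots are called its output, first input and second input, and need not be distinct.
\end{itemize}
Diagrams are configurations on $\Lambda$ over a finite alphabet. A terminal has \emph{rank $k$} if its component in the graph of flagged edges has exactly $k$ edges.

Given computable sequences $(R_k)$ and $(M_k)$, the \emph{wiring subshift} $\cW$ consists of the diagrams that satisfy the following conditions for all $k \geq 1$.
\begin{enumerate}
\item The terminals of rank $k$ form an $R_k$-dense set, and all have type $\gamma_k$.
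\item The outputs of any two terminals of rank $k$ within distance $2R_k+1$ are joined by a chain of at most $M_k$ links.
\item The first input of each terminal of rank $k$ is joined by a chain of at most $M_k$ links to the output of a terminal of rank $i_k$. The same holds for the second input and rank $j_k$.
\end{enumerate}
For each $k$, these are decidable conditions on the patterns in balls of a computable radius. Hence $\cW$ is an effective subshift.

\begin{claim}
\label{cl:Diagram}
For suitable $(R_k)$ and $(M_k)$, the subshift $\cW$ contains a diagram with a labeling of some of its slots by positive integers, such that:
\begin{itemize}
\item linked slots are labeled, and have the same label;
\item every terminal has some rank $k \geq 1$, and its three slots have labels $k$, $i_k$ and $j_k$.
\end{itemize}
\end{claim}

\begin{proof}
Set $H_0 = \Lambda$. At stage $k$, choose $L$ so that $H_{k-1}$ is an $L$-reserve and $W_1, \dots, W_k$ are $L$-networks. Apply Lemma~\ref{lem:Stations} with $r = k + 2L + 1$ to a maximal $\rho$-separated set $P_k \subset H_{k-1}$. We obtain stations $T_p$, $p \in P_k$, and a reserve $H_k$. The set $P_k$ is $R_k$-dense for $R_k = \rho + L$, and the stations of all stages are pairwise disjoint.

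By \eqref{eq:Meet}, the station $T_p$ meets each of $W_1, \dots, W_k$. It also contains a point at distance at least $k$ from $p$, hence a simple path of length $k$ starting at $p$. Flag the edges of one such path.

Let $W_l^+$ be the union of the vertex set of $W_l$ and all stations $T_p$ such that $p \in P_k$ and $l \in \{k,i_k,j_k\}$. Each vertex $v$ lies in at most $C$ of the sets $W_l^+$. For each of them, give a different slot at $v$ the label $l$. Link all slots with equal labels at adjacent vertices. Make each $p \in P_k$ a terminal of type $\gamma_k$, using its slots with labels $k$, $i_k$ and $j_k$.

The terminals of rank $k$ are exactly the points of $P_k$, so condition 1 holds. For conditions 2 and 3, let $p \in P_k$, $l \in \{k,i_k,j_k\}$ and $q \in P_l$. We can go from $p$ to $W_l$ inside $T_p$, then along $W_l$ to $T_q$, and then to $q$. This path lies in $W_l^+$, and its length is bounded by a computable function of $k$ and $d(p,q)$. Condition 2 involves $d(p,q) \leq 2R_k+1$, and for condition 3 we can choose $q$ with $d(p,q) \leq R_l$. This determines $M_k$.
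\end{proof}

\subsection{The computation subshift}

Let $\cZ$ be the subshift on $\Delta \times \Lambda$ of the pairs $(w,u)$ of the following form. The layer $w$ is a diagram of $\cW$, repeated in the $\Delta$ direction. The layer $u : \Delta \times \Lambda \to \{0,1\}^C$ gives each slot $(v,a)$ a \emph{content} $\delta \mapsto u(\delta,v)_a$, which is an element of $\{0,1\}^\Delta$. We require:
\begin{enumerate}
\item linked slots have the same content;
\item the contents of the three slots of each terminal satisfy its gate type.
\end{enumerate}
By Proposition~\ref{prop:Pullback}, applied with $\Gamma_1 = \Lambda$ and $\Gamma_2 = \Delta$, the layer $w$ ranges over a sofic shift. The two requirements are local rules, so $\cZ$ is sofic.

\begin{claim}
\label{cl:Factor}
The pullback of the system of solutions of the circuit is a factor of $\cZ$.
\end{claim}

\begin{proof}
Let $(w,u) \in \cZ$. By the first condition defining $\cW$, any two terminals of rank $k$ are connected by a sequence of such terminals with steps of length at most $2R_k+1$. By the second condition, their outputs all have the same content. Call it $y_k$, and put $\pi(w,u) = (y_k)_{k \geq 1}$.

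The map $\pi$ is continuous, because a terminal of rank $k$ can be found in $B(R_k)$ by inspecting a bounded part of $w$. It is $\Delta$-equivariant. It is $\Lambda$-invariant, because $y_k$ does not depend on the choice of terminal. By the third condition, the inputs of a terminal of rank $k$ have contents $y_{i_k}$ and $y_{j_k}$. Hence $\pi(w,u)$ is a solution.

Conversely, let $(y_k)$ be a solution. Take the diagram of Claim~\ref{cl:Diagram}. Give content $y_k$ to the slots labeled $k$, and content $0$ to the unlabeled slots. The result is a point of $\cZ$ with image $(y_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Systems}]
Let $\Lambda$ be one-ended and tame. It has a cabling by Theorem~\ref{th:Cabling}. By Lemma~\ref{lem:Circuit} and Claim~\ref{cl:Factor}, the pullback of every effective $\Delta$-system is SFT covered, and so are its factors. Conversely, an SFT on $\Delta \times \Lambda$ is an effective system for the action of $\Delta$. So if it covers the pullback of $X$, then $X$ is a factor of an effective $\Delta$-system.

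If $\Lambda$ has more than one end, the two implications are Proposition~\ref{prop:Pullback}, with $\Gamma_1 = \Delta$, and Lemma~\ref{lem:Cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Main}]
If $\Lambda$ is one-ended, apply the first item of Theorem~\ref{th:Systems}. Otherwise, by the second item, $\Delta \times \Lambda$ simulates $\Delta$ exactly when every effective $\Delta$-system is a factor of an effective subshift. This holds for non-amenable $\Delta$ by \cite[Theorem~4.6]{BaSaSa26}. It fails for amenable $\Delta$: the full shift with alphabet $\{0,1\}^\omega$ is effective and has infinite entropy, whereas factors of subshifts have finite entropy.
\end{proof}

\section{Proof of Proposition~\ref{prop:Pullback}}
\label{sec:Pullback}

We first build a sofic $\Z^2$-shift that drives a machine with infinitely many sparse registers. We then transport it to $\Gamma_1 \times \Gamma_2$ along translation-like actions, as in \cite{Je15,Ba19}. Besides the theorem of \cite{AuSa13,DuRoSh12}, we use Mozes' theorem \cite{Mo89}: if a substitution $\sigma$ replaces each letter by a rectangle of a fixed size with both sides at least $2$, then the $\Z^2$-subshift $Y_\sigma$ is sofic. Here $Y_\sigma$ consists of the configurations whose finite patterns all occur in iterates of $\sigma$ on letters.

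\subsection{Addresses}

Let $O_2$ and $O_8$ be the groups of $2$-adic and $8$-adic integers. Write a digit $b \in \{0,\dots,7\}$ in binary as $b = 4b^0 + 2b^1 + b^2$. The \emph{level} of $\beta = \sum_l \beta_l 8^l \in O_8$ is the least $j$ with $\beta_j \geq 4$, or $\infty$ if there is none. For $\beta$ of finite level $j$, put
\[ c(\beta) = \beta_j, \qquad i^t(\beta) = \sum_{l \leq j} \beta_l^t 2^l \quad (t = 1,2). \]
For $\alpha \in O_2$, let $\omega(\alpha,\beta) = (c(\beta),e_0,e_1,e_2)$. The bits $e_0$, $e_1$ and $e_2$ record whether $\alpha$ is congruent modulo $2^{j+1}$ to $2^j$, to $i^1(\beta)$ and to $i^2(\beta)$, respectively.

Define a $2 \times 8$ substitution $\sigma$ on $\{4,5,6,7\} \times \{0,1\}^3$. With brackets denoting truth values, the entry of $\sigma(c,e_0,e_1,e_2)$ at $(a,b) \in \{0,1\} \times \{0,\dots,7\}$ is
\[
\begin{cases}
(b,\ [a=1],\ [a=b^1],\ [a=b^2]) & \text{if } b \geq 4,\\
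(c,\ e_0[a=0],\ e_1[a=b^1],\ e_2[a=b^2]) & \text{if } b < 4.
\end{cases}
\]
By induction on $k$, the entry at $(p,q)$ of the $k$-th iterate of any letter is $\omega(p,q)$ whenever $q$ has level less than $k$. Also, if the lowest $l \leq k$ digits of $q$ are less than $4$ and $2^l \nmid p$, then this entry has $e_0 = 0$.

Locate larger and larger central squares of a point $y \in Y_\sigma$ inside iterates of $\sigma$, and take a limit of the positions of the origin. This gives an \emph{address} $(\alpha,\beta) \in O_2 \times O_8$ with two properties:
\begin{itemize}
\item if $\beta+q$ has finite level, then $y(p,q) = \omega(\alpha+p,\beta+q)$;
\item if $\beta+q$ has infinite level and $\alpha + p \neq 0$, then $e_0 = 0$ at $(p,q)$.
\end{itemize}
Conversely, let $\alpha^* = \sum_l 4^l$ and $\beta^* = \sum_l 4 \cdot 8^l$. Every $\beta^*+q$ has finite level, and neither $\alpha^*$ nor $\beta^*$ is an integer. Hence $(p,q) \mapsto \omega(\alpha^*+p,\beta^*+q)$ belongs to $Y_\sigma$.

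Say that a sequence $(c_q)_{q \in \Z}$ \emph{fits} $\beta$ if $c_q = c(\beta+q)$ whenever $\beta+q$ has finite level. A sequence fits at most one $\beta$. Indeed, the $q$ with $\beta+q \equiv 4 \pmod 8$ form the only class modulo $8$ on which the sequence is constantly $4$, so $\beta$ is determined modulo $8$. Restricting to the class where $8$ divides $\beta+q$, and repeating, determines the further digits.

\subsection{Programs}

Let $X \subset A^{\Gamma_1}$ be an effective subshift. A \emph{test} is a finite sequence $(s_1,E_1),\dots,(s_m,E_m)$, where the $s_l$ belong to a fixed finite symmetric generating set of $\Gamma_1$ and $E_l \subset A$. It \emph{detects} $x$ at $g$ if $x(gs_1\cdots s_l) \in E_l$ for all $l$. A forbidden pattern becomes a test by choosing a walk through its support. So there is a computable sequence of tests $\tau_0, \tau_1, \dots$ such that $X$ consists of the configurations that no $\tau_j$ detects anywhere. (Tests with $E_1 = \emptyset$ can be used as padding.)

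The \emph{instructions} are $\op{idle}$, $\op{set}$, $\op{check}$ and $\op{move}(s,E)$. For $\tau_j = (s_l,E_l)_{l=1}^m$ and a tuple $(i_0,\dots,i_m)$ of residues modulo $2^{j+1}$, the corresponding \emph{run} is
\[ \op{set},\ \op{move}(s_1,E_1),\ \dots,\ \op{move}(s_m,E_m),\ \op{check}. \]
We attach the pair $(i_{l-1},i_l)$ to the $l$-th move, and the pair $(0,0)$ to all other instructions. The \emph{$j$-th program} is the concatenation of the runs for all tuples, padded with $\op{idle}$ to a length of the form $8^{n_j}$.

Let $\beta$ have finite level $j$. Its digits $\beta_{j+1},\dots,\beta_{j+n_j}$ specify a position in the $j$-th program. Let $\iota(\beta)$ be the instruction at that position if the attached pair is $(i^1(\beta),i^2(\beta))$, and let $\iota(\beta) = \op{idle}$ otherwise. Exactly one choice of $\beta_0,\dots,\beta_j$ gives level $j$ and a prescribed pair. Therefore, as $q$ increases, the addresses $\beta+q$ of level $j$ execute the $j$-th program cyclically. Each instruction occurs at an address with the correct pair, and only $\op{idle}$ occurs in between.

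Let $T$ be the set of sequences $(c_q,\iota_q)_{q \in \Z}$ for which some $\beta$ satisfies $c_q = c(\beta+q)$ and $\iota_q = \iota(\beta+q)$ whenever $\beta+q$ has finite level. It is a projection of an effectively closed set, hence an effective $\Z$-subshift. Its pullback to $\Z^2$, constant along rows, is sofic by \cite{AuSa13,DuRoSh12}. Superimpose this pullback on $Y_\sigma$, and require the two symbols $c$ to agree everywhere. The result $Y$ is sofic. Let $\hat Y$ be a nearest neighbor SFT that maps onto $Y$ symbol by symbol.

\subsection{The machine}

By \cite{Se14}, each $\Gamma_t$ has a permutation $\theta_t$ with no finite orbits for which $g^{-1}\theta_t(g)$ ranges over a finite set. The permutations of $\Gamma_t$ with displacements in this finite set form an SFT, if we record the forward and backward steps at each point.

We define an SFT on $\Gamma_1 \times \Gamma_2$ with the following layers:
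\begin{itemize}
\item a configuration $x \in A^{\Gamma_1}$ and such a permutation $\theta_1$, both constant along $\Gamma_2$;
\item such a permutation $\theta_2$, constant along $\Gamma_1$;
\item symbols of $\hat Y$, obeying its horizontal rules along $\theta_1$ and its vertical rules along $\theta_2$, and such that $c$ and $\iota$ are constant along $\Gamma_1$;
\item three bits $r$, $u$ and $u'$ at each point.
\end{itemize}
At each point $(g,h)$ we impose the following rules on the bits.
\begin{enumerate}
\item If $e_0 = 1$, then $u(g,h) = r(g,h)$ and $u'(g,h) = r(g,\theta_2 h)$.
\item If $e_0 = 0$, then $r(g,\theta_2 h) = r(g,h)$, and $u$ and $u'$ have the same values as at $(\theta_1^{-1}g,h)$.
\item If $\iota = \op{idle}$, then $u' = u$. If $\iota = \op{set}$, then $u' = 1$. If $\iota = \op{check}$, then $u = u' = 0$.
\item If $\iota = \op{move}(s,E)$ and $e_2 = 1$, then $u'(g,h) = 1$ exactly when $x(g) \in E$ and $e_1(gs^{-1},h) = u(gs^{-1},h) = 1$.
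\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:Pullback}]
We show that the layer $x$ ranges exactly over $X$. Take a valid configuration, fix $h \in \Gamma_2$, and call $\Gamma_1 \times \{\theta_2^q h\}$ the \emph{$q$-th row}.

For each $\theta_1$-orbit with a base point $g$, the symbols at the points $(\theta_1^p g, \theta_2^q h)$ give a point of $Y$, which has an address $(\alpha,\beta)$. The sequence $(c_q)$ is the same for all orbits and fits only one $\beta$. So $\beta$ is common to all orbits, and it is also the $\beta$ in the definition of $T$. The \emph{level} of row $q$ is that of $\beta+q$. In a row of level $j$, the bit $e_0$ has least period $2^{j+1}$ along each orbit. All finite levels occur, so the orbits of $\theta_1$ are infinite, and we may define $\alpha(\theta_1^p g) = \alpha + p$.

A \emph{$j$-register} is a point $g$ with $\alpha(g) \equiv 2^j \pmod{2^{j+1}}$. Its \emph{block} consists of it and the next $2^{j+1}-1$ points of its orbit. The blocks of the $j$-registers partition $\Gamma_1$, and each contains exactly one point of each residue modulo $2^{j+1}$.

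At a $j$-register, $e_0 = 1$ only in rows of level $j$. So by rule 2, its bit $r$ can change only in those rows. In such a row, rules 1 and 2 make $u$ and $u'$ constant on the block, equal to the old and the new value of the register. Rules 3 and 4 then determine the new value.

Consider the run for $\tau_j$ and $(i_0,\dots,i_m)$. By induction on $l$, after $\op{set}$ and $l$ moves, a $j$-register holds $1$ exactly when the point of residue $i_l$ in its block has the form $gs_1\cdots s_l$ with
\[ \alpha(gs_1\cdots s_t) \equiv i_t \quad (0 \leq t \leq l), \qquad x(gs_1\cdots s_t) \in E_t \quad (1 \leq t \leq l). \]
If $\tau_j$ detected $x$ at $g$, the run with $i_t \equiv \alpha(gs_1\cdots s_t)$ would violate rule 3 at its $\op{check}$. Every run is executed, so $x \in X$.

Conversely, let $x \in X$. Take $\theta_1$ and $\theta_2$ with no finite orbits, and choose a base point in each orbit. On each product of two orbits, write a preimage in $\hat Y$ of the point of $Y$ with address $(\alpha^*,\beta^*)$. Then every row has finite level, and every point of $\Gamma_1$ is a $j$-register for exactly one $j$. Give each register the value computed since the latest $\op{set}$ of its level, and define $u$ and $u'$ by rules 1 and 2. No test detects $x$, so the description above shows that all $j$-registers hold $0$ at every $\op{check}$ of level $j$. Hence the configuration is valid.
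\end{proof}

\section{Questions}

Tameness was needed only to construct a cabling. In Lemma~\ref{lem:Trade}, the number of networks spent is the number of colors in a cover at a large scale, so the argument breaks down when this number is unbounded.

\begin{question}
Does every one-ended group with decidable word problem admit a cabling? Does every one-ended amenable group with decidable word problem?
\end{question}

Our use of the direct product is essential in Proposition~\ref{prop:Pullback}, where it supplies the grids. The theorem of \cite{BaSa19} suggests that less may be enough.

\begin{question}
Let $\Gamma \to \Delta$ be an epimorphism of infinite finitely generated groups with decidable word problem, whose kernel is finitely generated, one-ended and tame. Does $\Gamma$ simulate $\Delta$?
\end{question}

Direct products are the graph products over cliques. The following would be a common generalization of Theorem~\ref{th:Main} and the theorem of Blot and Salo.

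\begin{question}
Consider a graph product of infinite tame groups with decidable word problem, with vertex set $V$, and let $\emptyset \neq U \subsetneq V$. Does it simulate its retract on $U$ if and only if, for every possibly empty clique $C \subset U$ of amenable groups, the graph product on $V \setminus C$ is one-ended?
\end{question}

\end{document}
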